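\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Positivity of Poincar\'e series]{Positivity of Poincar\'e series for unitary representations of the Lorentz groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the integral of a diagonal matrix coefficient of an irreducible unitary representation over a closed unimodular subgroup $H$. For the groups $Spin(n+1,1)$ and their finite products, we prove that the integral is nonnegative as soon as the $K$-finite coefficients are integrable over $H$. The representation need not be tempered, and $H$ may be any discrete subgroup. The proof approximates the representation by functions on a space of hyperplanes and convex polyhedra, in such a way that no decay is lost on taking absolute values. It follows that a conformally covariant differential operator which is nonnegative on the sphere stays nonnegative on all Kleinian manifolds up to an explicit critical exponent. We also prove a positivity theorem for the generic unitary representations of $GL(d,\C)$.
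\end{abstract}

\maketitle

\section{Introduction}
A basic way of producing invariants of a group is to average over it. Let $\pi$ be an irreducible unitary representation of a reductive Lie group $G$ with maximal compact subgroup $K$. Let $H$ be a closed unimodular subgroup over which the $K$-finite matrix coefficients of $\pi$ are integrable. Averaging gives the Hermitian form
\begin{equation}\label{form}
(v,w)\mapsto \int_H\la\pi(h)v,w\ra\,dh,
\end{equation}
which is a \emph{Poincar\'e series} when $H$ is discrete. The \emph{positivity problem} asks whether this form is positive semidefinite. The function $\la\pi(h)v,v\ra$ is positive definite, but that is not enough: the integrable positive definite functions on $H$ all have nonnegative integrals only when $H$ is amenable (cf. \cite{godement}, and \cite{dixmier}, 18.3).

Since Li's work on the theta correspondence (\cite{li}), the problem has come up in several settings. He (\cite{he}), Harris, Li and Sun (\cite{hls}), and Sakellaridis and Venkatesh (\cite{sv}) proved positivity under temperedness assumptions. When $H$ is the diagonal in a power of a Lorentz group, \eqref{form} is the inner product proposed by Higuchi (\cite{higuchi}) for gravity on de Sitter space. Its positivity was recently proved by Marolf and Yu (\cite{marolf-yu}), who decompose tensor products to reduce to three factors.

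For a convex cocompact Kleinian group and a spherical complementary series, \eqref{form} is the form of a scattering operator. This is an elliptic operator on a compact manifold, and its positivity can be followed along the spectral parameter, as in the work of Guillarmou and Qing (\cite{gq}). Qing and Raske (\cite{qr}) used the same Poincar\'e series to obtain pointwise positive Green kernels on closed conformally flat manifolds.

These results on \eqref{form} rely on temperedness, or on a spectral theory attached to the particular subgroup. For a non-tempered representation and a general discrete subgroup neither is available, and we know of no earlier answer even for the spherical complementary series of $SO(n+1,1)$.

In this paper we solve the positivity problem for $G=Spin(n+1,1)$, and for finite products of such groups. The main result is Theorem \ref{main}, by which \eqref{form} is positive semidefinite for every $\pi$ and every $H$ as above. No finiteness or algebraicity is required of $H$. The theorem of Marolf and Yu is the case of the diagonal subgroup. Theorem \ref{kleinian} is an application to conformally covariant operators. It shows, for instance, that the Paneitz operator is nonnegative on every closed conformally flat four-manifold of positive scalar curvature. Theorem \ref{gl} treats the generic unitary representations of $GL(d,\C)$, assuming that the associated spherical function is integrable over $H$. We do not settle the problem for general reductive groups.

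The method is to prove a converse of Herz's majorisation principle (\cite{herz}). We approximate $\pi$ by functions on measure spaces whose absolute values have matrix coefficients that decay at the same exponential rate as those of $\pi$. Positivity then follows from Fubini's theorem, for all $H$ at once. Several ingredients are known. The kernel $e^{-t\,r(x,y)}$, where $r$ is the hyperbolic distance, is positive definite by \cite{fh}, and we realise it by means of the Crofton formula (\cite{robertson}) and a Poisson process (compare \cite{dkr}). Non-tempered representations have been obtained from boundary values of positive definite kernels by Neretin and Olshanski (\cite{no}) and, through radial limits, by Sepp\"anen (\cite{seppanen}, Section 5); see also Boucher (\cite{boucher}). What is new is a realisation that controls absolute values and covers the whole unitary dual.

Section 2 collects what we need about hyperbolic space and the unitary dual. In Section 3 we introduce dominated functions and prove that their integrals are nonnegative. In Section 4 we construct the approximation of the non-tempered representations, and in Section 5 we prove the main theorem. Sections 6 and 7 deal with Kleinian manifolds and with $GL(d,\C)$.

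\section{Preliminaries}
Let $n\geq1$, and equip $V:=\R^{n+2}$ with the form
\[
[x,y]:=x_0y_0-x_1y_1-\cdots-x_{n+1}y_{n+1}.
\]
We let $G=Spin(n+1,1)$ be the connected double cover of $SO_0(n+1,1)$. Our results pass to $SO_0(n+1,1)$ by taking inverse images of subgroups. The letter $C$ denotes constants that may change from line to line.

\subsection{The light cone}
The hyperbolic space is
\[
X:=\{x\in V\mid [x,x]=1,\ x_0>0\},
\]
with the distance given by $\cosh r(x,y)=[x,y]$. Let $K$ be the stabiliser of $o:=(1,0,\ldots,0)$, and put $|g|:=r(o,go)$. We fix a one-parameter group of boosts $a_r=\exp rY$ with $|a_r|=|r|$, so that $g\in Ka_{|g|}K$.

Let $\mathcal C:=\{\xi\mid[\xi,\xi]=0,\ \xi_0>0\}$. The form $[\cdot,\cdot]$ is nonnegative on pairs of points of $X\cup\mathcal C$. The boundary of $X$ is the $n$-sphere $S:=\{\xi\in\mathcal C\mid\xi_0=1\}$, with the normalised $K$-invariant measure $d\xi$. If $F$ is homogeneous of degree $-n$ on $\mathcal C$ and integrable on $S$, then
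\begin{equation}\label{inv}
\int_SF(g\xi)\,d\xi=\int_SF(\xi)\,d\xi,\qquad g\in G.
\end{equation}
For $0\leq\Delta<n/2$ we define
\[
\Phi_\Delta(g):=\int_S\int_S[g\xi,\eta]^{-\Delta}\,d\xi\,d\eta.
\]

\begin{lemma}\label{riesz}
The estimate $\Phi_\Delta(g)\leq Ce^{-\Delta|g|}$ holds on $G$.
\end{lemma}

\begin{proof}
Let $y=(y_0,y')\in X\cup\mathcal C$ and $\eta=(1,\eta')\in S$, and let $\theta$ be the angle between $y'$ and $\eta'$. Since $|y'|\leq y_0$, we have $[y,\eta]\geq y_0(1-\cos\theta)/2$. As $2\Delta<n$, it follows that $\int_S[y,\eta]^{-\Delta}d\eta\leq C[y,o]^{-\Delta}$. Apply this first with $y=g\xi$, and then, using $[g\xi,o]=[g^{-1}o,\xi]$, with $y=g^{-1}o$.
\end{proof}

\subsection{Hyperplanes}
The quadric $E:=\{e\in V\mid[e,e]=-1\}$ parametrises the oriented hyperplanes $e^\perp\cap X$. It carries a $G$-invariant measure $m$, a multiple of the Lebesgue measure divided by the differential of $[e,e]$. For $x\in X$ we put
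\[
E_x:=\{e\in E\mid[x,e]>0\},\qquad B_x:=\{e\in E\mid|[x,e]|\leq1\}.
\]
The set $B_x$ is compact. The hyperplanes in $E_x\setminus E_y$ meet the segment from $x$ to $y$, so this set is relatively compact. Its measure depends only on $r(x,y)$ and is additive along geodesics. We may therefore normalise $m$ so that the Crofton formula
\begin{equation}\label{crofton}
m(E_x\setminus E_y)=r(x,y)
\end{equation}
holds (cf. \cite{robertson}).

If $x,y\in X\cup\mathcal C$ are linearly independent, then $\{x,y\}^\perp$ is a Euclidean space of dimension $n$ for the form $-[\cdot,\cdot]$. We write $\Sigma(x,y)$ for its unit sphere, and $du$ for the uniform probability measure on this sphere or on a power of it.

\begin{lemma}\label{slab}
Let $n\geq2$.
\begin{enumerate}
\item For all $x,y\in X$, we have $m(B_x\cap B_y)\leq C[x,y]^{-1}$.
\item Let $x_R,y_R\in X$ satisfy $x_R/\sinh R\to\xi$ and $y_R/\sinh R\to\eta$ as $R\to\infty$, where $\xi,\eta\in\mathcal C$ and $[\xi,\eta]>0$. For large $R$, the measures $[x_R,y_R]\,m|_{B_{x_R}\cap B_{y_R}}$ are supported in a fixed compact set. They converge weakly to $c_0\,du$ on $\Sigma(\xi,\eta)$, where $c_0>0$ depends only on $n$.
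\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=r(x,y)>0$. Put $a=[x,e]$ and $b=[y,e]$. The component of $e$ in the span of $x$ and $y$ is
\[
e'=\frac{(b\cosh r-a)x+(a\cosh r-b)y}{\sinh^2r},
\]
and the area element of this plane is $da\,db/\sinh r$. For $e\in E$, the vector $e-e'$ has length $\kappa$, where
\[
\kappa^2=1+[e',e']=1+\frac{2ab\cosh r-a^2-b^2}{\sinh^2r}.
\]
Polar coordinates in $\{x,y\}^\perp$ now give
\begin{equation}\label{polar}
\int_EF\,dm=\frac{c}{\sinh r}\iint_{\kappa^2>0}\kappa^{n-2}\int_{\Sigma(x,y)}F(e'+\kappa u)\,du\,da\,db,
\end{equation}
where $c>0$ depends only on $n$. For $|a|,|b|\leq1$ we have
\[
2ab\cosh r-a^2-b^2\leq(a^2+b^2)(\cosh r-1)\leq\sinh^2r,
\]
so $\kappa^2\leq2$. Hence $m(B_x\cap B_y)\leq C/\sinh r$. Together with the bound $m(B_x\cap B_y)\leq m(B_o)$, this proves (1).

In the situation of (2), $\cosh r\sim[\xi,\eta]\sinh^2R$. Therefore $e'\to0$ and $\kappa\to1$, uniformly for $|a|,|b|\leq1$. The span of $x_R$ and $y_R$ converges to the nondegenerate plane spanned by $\xi$ and $\eta$, so $\Sigma(x_R,y_R)$ converges to $\Sigma(\xi,\eta)$ together with its uniform measure. Thus (2) follows from \eqref{polar}, with $c_0=4c$.
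\end{proof}

\subsection{The unitary dual}
Let $\pi$ be an irreducible unitary representation of $G$. For $K$-finite vectors $v,w$ there is an expansion
\begin{equation}\label{expansion}
\la\pi(a_r)v,w\ra=\sum_ze^{-zr}q_z(r),\qquad r\geq1.
\end{equation}
Here $z$ runs through finitely many progressions $z_0+\mathbb N$ that depend only on $\pi$, and the $q_z$ are polynomials of bounded degree. The right hand side is a finite sum of functions $r^je^{-z_0r}$ times convergent power series in $e^{-r}$ (cf. \cite{knapp}, Ch. VIII). We let $\Delta(\pi)$ be the smallest real part of an exponent $z$ that occurs for some $v,w$. Every $K$-finite coefficient is then $O(e^{-b|g|})$ for each $b<\Delta(\pi)$.

Let $MAN$ be the stabiliser of the ray in $\mathcal C$ on which $a_r$ acts by $e^r$. Then $M$ is a double cover of $SO(n)$. For an irreducible representation $\sigma$ of $M$ and $\nu>0$, the representation obtained by normalised induction from $\sigma\otimes e^{\nu r}\otimes1$ has a unique maximal proper submodule. The quotient by it is the Langlands quotient $J(\sigma,\nu)$.

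The following description is known. The first two parts and the value of $\nu$ belong to the Langlands classification (\cite{knapp}, Ch. VIII). The conditions on $\sigma$ are the classification of the unitary dual (\cite{hirai}, \cite{bsb}; see also \cite{loy}, Section 3).

\begin{prop}\label{dual}
Let $\Delta=\Delta(\pi)$.
\begin{enumerate}
\item If $\Delta>n/2$, then $\pi$ is square integrable.
\item If $\Delta=n/2$, then $\pi$ is a subrepresentation of a unitary principal series.
\item If $\Delta<n/2$, then $\pi\cong J(\sigma,n/2-\Delta)$. Here $\sigma$ is a representation of $SO(n)$ with highest weight $(\lambda_1,\ldots,\lambda_p,0,\ldots,0)$, where $\lambda_1\geq\cdots\geq\lambda_p\geq1$ and $0\leq p\leq\Delta$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{lower}
For every $\varepsilon>0$ there are finitely many $K$-finite coefficients $f_k$ of $\pi$ such that $\sum_k|f_k(g)|\geq e^{-(\Delta(\pi)+\varepsilon)|g|}$ for all $g\in G$.
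\end{lemma}

\begin{proof}
Put $\Delta=\Delta(\pi)$, and choose $v,w$ for which an exponent of real part $\Delta$ occurs in \eqref{expansion}. Write $F(r)=\la\pi(a_r)v,w\ra$, and let $F_0$ be the sum of the terms with $\operatorname{Re}z=\Delta$. Then $F-F_0$ and each of its derivatives are $O(e^{-br})$ for some $b>\Delta$.

The function $F_0$ is a nonzero solution of a linear differential equation with constant coefficients, of order $j$ say, whose characteristic roots have real part $-\Delta$. Hence $(F_0,\ldots,F_0^{(j-1)})(r)=e^{rT}x$, where $x\neq0$ and $\|e^{-rT}\|\leq C(1+r)^je^{\Delta r}$. Consequently, for all $r$ beyond some $r_0$,
\[
\sum_{i<j}|\la\pi(a_r)\pi(Y)^iv,w\ra|=\sum_{i<j}|F^{(i)}(r)|\geq e^{-(\Delta+\varepsilon)r}.
\]
Let $\Pi$ be the projection onto a finite dimensional $K$-invariant space containing $w$ and these vectors $\pi(Y)^iv$. The set $\{\pi(g)v\mid|g|\leq r_0\}$ is compact, so after enlarging the space we may assume that $\Pi$ vanishes nowhere on it. The $K$-bi-invariant function $\|\Pi\pi(g)\Pi\|$ is then bounded below by a positive multiple of $e^{-(\Delta+\varepsilon)|g|}$. Suitable multiples of the matrix entries of $\Pi\pi(g)\Pi$ serve as the $f_k$.
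\end{proof}

Finally, we recall a consequence of the Casselman--Wallach theorem, valid for any real reductive group (\cite{wallach}, 11.8). If $v_0$ is a nonzero $K$-finite vector of an irreducible unitary representation $\pi$, then every smooth vector has the form
\begin{equation}\label{cw}
v=\pi(\alpha)v_0,
\end{equation}
where the function $\alpha$ is integrable against every power of the norm on the group.

\section{Dominated functions}
Until Proposition \ref{poisson}, $G$ may be any second countable Lie group.

Let $Z$ be a standard Borel $G$-space with a $\sigma$-finite measure $\mu$. Let $c:G\times Z\to\C^\times$ be a Borel function such that $c(gh,z)=c(g,hz)c(h,z)$ and
\[
\int_ZF(gz)|c(g,z)|^2\,d\mu(z)=\int_ZF\,d\mu
\]
for all $g$ and all Borel functions $F\geq0$. The formula
\[
U(g)s(z):=c(g^{-1},z)s(g^{-1}z)
\]
defines a unitary representation on $L^2(Z,\mu)$, which we call a \emph{multiplier representation}. We write $|U|$ for the one defined by $|c|$. Then $|U(g)s|=|U|(g)|s|$.

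\begin{defin}
Let $f$ and $\Phi\geq0$ be continuous functions on $G$. We say that $f$ is \emph{dominated} by $\Phi$, and write $f\prec\Phi$, if there are multiplier representations $U_j$, vectors $s_j$, and a constant $C$ independent of $j$, such that for all $g\in G$
\[
\lim_{j\to\infty}\la U_j(g)s_j,s_j\ra=f(g),\qquad \la|U_j|(g)|s_j|,|s_j|\ra\leq C\Phi(g).
\]
\end{defin}

\begin{prop}\label{fubini}
Let $f\prec\Phi$, and let $H$ be a closed unimodular subgroup over which $\Phi$ is integrable. For every unitary representation $\rho$ of $H$ and every vector $u$ in its space,
\[
I:=\int_Hf(h)\la\rho(h)u,u\ra\,dh\geq0.
\]
\end{prop}

\begin{proof}
By dominated convergence, we may assume that $f(g)=\la U(g)s,s\ra$, where $s$ is a Borel function and $\la|U|(h)|s|,|s|\ra$ is integrable over $H$. We may also assume that $\|u\|=1$. Put
\[
w(z):=\int_H|U(h)s(z)|\,dh,\qquad F(z):=\int_HU(h)s(z)\,\rho(h)u\,dh.
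\]
The function $F$ is defined where $w<\infty$, and $\|F\|\leq w$. By Tonelli's theorem $\int_Z w|s|\,d\mu<\infty$, which justifies all changes of order of integration below. The left invariance of $dh$ gives
\begin{equation}\label{equiv}
w(hz)=|c(h,z)|^{-1}w(z),\qquad F(hz)=c(h,z)^{-1}\rho(h)F(z).
\end{equation}
In particular, the set $Z_0:=\{0<w<\infty\}$ is $H$-invariant. Since $s=0$ almost everywhere on $\{w=\infty\}$, and $F=0$ on $\{w=0\}$, we have
\[
I=\int_{Z_0}\la F(z),s(z)u\ra\,d\mu(z).
\]
On the other hand, inserting the definition of $F$, substituting $z=hy$, and using \eqref{equiv}, we find
\begin{align*}
\int_{Z_0}\frac{|s|}{w}\|F\|^2\,d\mu
&=\int_H\int_{Z_0}\frac{|s(z)|}{w(z)}\la F(z),U(h)s(z)\,\rho(h)u\ra\,d\mu(z)\,dh\\
&=\int_H\int_{Z_0}\frac{|U(h^{-1})s(y)|}{w(y)}\la F(y),s(y)u\ra\,d\mu(y)\,dh.
\end{align*}
As $H$ is unimodular, $\int_H|U(h^{-1})s(y)|\,dh=w(y)$. The right hand side therefore equals $I$, and the left hand side is nonnegative.
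\end{proof}

\begin{lemma}\label{closure}
Domination has the following properties.
\begin{enumerate}
\item It is preserved under pullback by continuous homomorphisms.
\item If $f_1\prec\Phi_1$ and $f_2\prec\Phi_2$, then $f_1f_2\prec\Phi_1\Phi_2$.
\item Suppose that $\Phi(y^{-1}gx)\leq\beta(x)\beta(y)\Phi(g)$ for a function $\beta\geq1$, and that $\int_G|\alpha|\beta<\infty$. If the diagonal coefficient of a vector $v$ in a unitary representation $\pi$ is dominated by $\Phi$, then so is that of $\pi(\alpha)v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear, and (2) follows by taking products of the measure spaces. For (3), put $s_j':=U_j(\alpha)s_j$. Then $|s_j'|\leq|U_j|(|\alpha|)|s_j|$, so
\[
\la|U_j|(g)|s_j'|,|s_j'|\ra\leq C\iint|\alpha(x)\alpha(y)|\,\Phi(y^{-1}gx)\,dx\,dy\leq C'\Phi(g).
\]
The same bound allows us to pass to the limit in
\[
\la U_j(g)s_j',s_j'\ra=\iint\alpha(x)\overline{\alpha(y)}\,\la U_j(y^{-1}gx)s_j,s_j\ra\,dx\,dy.\qedhere
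\]
\end{proof}

We now return to $G=Spin(n+1,1)$. The points of the next space can be thought of as convex polyhedra in $X$, and $Z_x$ as the set of those that contain $x$.

\begin{prop}\label{poisson}
For each $t\geq0$ there is a standard Borel $G$-space $Z$, with an invariant $\sigma$-finite measure $\mu_t$ and Borel subsets $Z_x$, $x\in X$, such that
\[
gZ_x=Z_{gx},\qquad\mu_t(Z_x\cap Z_y)=e^{-t\,r(x,y)}.
\]
In particular, $e^{-t|g|}\prec e^{-t|g|}$.
\end{prop}

\begin{proof}
In the standard Borel space of locally finite subsets $\omega$ of $E$, put
\[
Z_x:=\{\omega\mid\omega\subset E_x\},\qquad Z:=\bigcup_{x\in X}Z_x.
\]
Only finitely many hyperplanes of $\omega$ meet a given ball. Hence $\omega\in Z_x$ implies $\omega\in Z_y$ for all $y$ near $x$. It follows that $Z=\bigcup_iZ_{x_i}$ for a dense sequence $(x_i)$, and $Z$ is Borel.

Let $\mathbb P_x$ be the law of the Poisson process with intensity $t\,m|_{E_x}$. It is a probability measure on $Z_x$. By the independence property of the process and \eqref{crofton}, its restriction to $Z_x\cap Z_y$ equals $e^{-t\,r(x,y)}$ times the law of the Poisson process with intensity $t\,m|_{E_x\cap E_y}$. This is symmetric in $x$ and $y$, so $\mathbb P_x$ and $\mathbb P_y$ agree on $Z_x\cap Z_y$. Therefore the measure
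\[
\mu_t(A):=\sum_i\mathbb P_{x_i}\Big((A\cap Z_{x_i})\setminus\bigcup_{j<i}Z_{x_j}\Big)
\]
restricts to $\mathbb P_x$ on $Z_x$ for every $x\in X$. This property determines $\mu_t$. As $g$ carries $\mathbb P_x$ to $\mathbb P_{gx}$, the measure is invariant. For the last statement, take $c=1$ and let $s$ be the indicator function of $Z_o$.
\end{proof}

\section{The non-tempered representations}
In this section we fix $\sigma$, $p$ and $\Delta$ as in Proposition \ref{dual}(3). Thus $p\leq\Delta<n/2$.

We realise $\sigma$ on polynomials in $p$ vectors $u_1,\ldots,u_p\in\R^n$. Put $\zeta_a(u):=u^{(2a-1)}+iu^{(2a)}$, where the superscripts denote coordinates. With $\lambda_{p+1}:=0$, the polynomial
\[
\prod_{j=1}^p\Big(\det\big(\zeta_a(u_b)\big)_{a,b\leq j}\Big)^{\lambda_j-\lambda_{j+1}}
\]
is a highest weight vector, and it generates an $SO(n)$-module $W$ of type $\sigma$. The elements of $W$ are homogeneous of degree $\lambda_b$ in $u_b$. Since $2p<n$, the reflection in the last coordinate fixes the highest weight vector, so $W$ is $O(n)$-invariant. We can therefore speak of $W(T)$ for any Euclidean space $T$ of dimension $n$. When $p=0$ we have $W=\C$, and all integrations over $u$ and $e$ below are to be omitted. When $p\geq1$ we have $n\geq3$, so Lemma \ref{slab} applies.

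For $\xi\in\mathcal C$, the space $T_\xi:=\xi^\perp/\R\xi$ is Euclidean of dimension $n$. Let $\mathscr I$ be the space of continuous functions $\varphi(\xi;u)$, defined for $\xi\in\mathcal C$ and $u\in(\xi^\perp)^p$, such that
\[
\varphi(\xi;\cdot)\in W(T_\xi),\qquad\varphi(a\xi;u)=a^{\Delta-n}\varphi(\xi;u),\quad a>0.
\]
We norm it by the supremum over $\xi\in S$ and unit vectors $u_b$. The group acts by $(g\varphi)(\xi;u):=\varphi(g^{-1}\xi;g^{-1}u)$. At the ray fixed by $MAN$, the group $AN$ acts trivially on $T_\xi$. Hence $\mathscr I$ is the induced representation whose Langlands quotient is $J(\sigma,n/2-\Delta)$.

On $\mathscr I$ we define the sesquilinear form
\begin{equation}\label{Q}
Q(\varphi,\psi):=\int_S\int_S[\xi,\eta]^{-\Delta}\int_{\Sigma(\xi,\eta)^p}\varphi(\xi;u)\overline{\psi(\eta;u)}\,du\,d\xi\,d\eta.
\end{equation}
It is continuous by Lemma \ref{riesz}. The integrand is homogeneous of degree $-n$ in each of $\xi$ and $\eta$, so $Q$ is $G$-invariant by \eqref{inv}.

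In the next proof the exponent $\Delta$ is split into two parts. Each of $p$ hyperplanes contributes $1$ and supplies one of the vectors $u_b$. A polyhedron contributes the remainder $\Delta-p$, which is nonnegative by the unitarity condition in Proposition \ref{dual}.

\begin{prop}\label{key}
For every $\varphi\in\mathscr I$, the function $g\mapsto Q(g\varphi,\varphi)$ is dominated by $\Phi_\Delta$.
\end{prop}

\begin{proof}
Put $t:=\Delta-p$. Let $U=|U|$ be the representation of $G$ on $L^2(E^p\times Z,\,m^p\otimes\mu_t)$, and let $\chi_x$ be the indicator function of $B_x^p\times Z_x$. Then $U(g)\chi_x=\chi_{gx}$. By Lemma \ref{slab}(1) and Proposition \ref{poisson},
\begin{equation}\label{overlap}
\la\chi_x,\chi_y\ra=m(B_x\cap B_y)^p\,e^{-t\,r(x,y)}\leq C[x,y]^{-\Delta}.
\end{equation}
For $\xi\in S$ and $R>0$, let
\[
x_R(\xi):=e^{-R}o+(\sinh R)\,\xi
\]
be the point at distance $R$ from $o$ in the direction of $\xi$. Expanding the form into four nonnegative terms, we see that
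\begin{equation}\label{gromov}
[gx_R(\xi),x_R(\eta)]\geq[g\xi,\eta]\sinh^2R.
\end{equation}

For $e\in V^p$, define $\tilde\varphi(\xi;e)$ by projecting each $e_b$ orthogonally onto $\{o,\xi\}^\perp$ and applying $\varphi(\xi;\cdot)$. This is a continuous function on $S\times V^p$. On $\xi^\perp$ the projection changes a vector only by a multiple of $\xi$, so
\begin{equation}\label{ext}
\tilde\varphi(\xi;u)=\varphi(\xi;u),\qquad u\in(\xi^\perp)^p.
\end{equation}
If $x=x_R(\xi)$ and $e_b\in B_x$, the component of $e_b$ in the Euclidean space $x^\perp$ has squared length $1+[x,e_b]^2\leq2$. Since $\{o,\xi\}^\perp\subset x^\perp$, it follows that $|\tilde\varphi(\xi;\cdot)|\leq C$ on $B_x^p$, uniformly in $\xi$ and $R$.

We now define
\[
s_R(e,\omega):=(\sinh R)^\Delta\int_S\tilde\varphi(\xi;e)\,\chi_{x_R(\xi)}(e,\omega)\,d\xi.
\]
By \eqref{overlap} and \eqref{gromov},
\begin{align*}
\la U(g)|s_R|,|s_R|\ra&\leq C(\sinh R)^{2\Delta}\int_S\int_S\la\chi_{gx_R(\xi)},\chi_{x_R(\eta)}\ra\,d\xi\,d\eta\\
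&\leq C'\,\Phi_\Delta(g),
\end{align*}
with $C'$ independent of $R$. In particular, $s_R$ is square integrable.

It remains to compute the limit. By Fubini's theorem, $\la U(g)s_R,s_R\ra$ is the integral over $(\xi,\eta)\in S\times S$ of
\[
(\sinh R)^{2\Delta}e^{-t\,r(x,y)}\int_{(B_x\cap B_y)^p}\tilde\varphi(\xi;g^{-1}e)\,\overline{\tilde\varphi(\eta;e)}\,dm^p(e),
\]
where $x=gx_R(\xi)$ and $y=x_R(\eta)$. As we have just seen, this expression is bounded by $C[g\xi,\eta]^{-\Delta}$. For almost all $(\xi,\eta)$ we have $[g\xi,\eta]>0$, and then, as $R\to\infty$,
\[
\frac{x}{\sinh R}\to g\xi,\qquad\frac{y}{\sinh R}\to\eta,\qquad\frac{e^{r(x,y)}}{[x,y]}\to2.
\]
By Lemma \ref{slab}(2) and \eqref{ext}, the expression converges to
\[
2^{-t}c_0^p\,[g\xi,\eta]^{-\Delta}\int_{\Sigma(g\xi,\eta)^p}(g\varphi)(g\xi;u)\,\overline{\varphi(\eta;u)}\,du.
\]
Dominated convergence and \eqref{inv} now give
\[
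\lim_{R\to\infty}\la U(g)s_R,s_R\ra=2^{-t}c_0^p\,Q(g\varphi,\varphi).
\]
Rescaling the $s_R$ by a constant finishes the proof.
\end{proof}

\begin{cor}\label{nontempered}
The diagonal coefficient of every $K$-finite vector in $J(\sigma,n/2-\Delta)$ is dominated by $\Phi_\Delta$.
\end{cor}

\begin{proof}
By Proposition \ref{key} with $g=1$, the form $Q$ is positive semidefinite. To see that it is not zero, fix $\xi_0\neq\eta_0$ in $S$. The space $T:=\{\xi_0,\eta_0\}^\perp$ maps isometrically onto both $T_{\xi_0}$ and $T_{\eta_0}$. Choose $\varphi$ and $\psi$ such that $\varphi(\xi_0;\cdot)$ and $\psi(\eta_0;\cdot)$ restrict to the same nonzero element of $W(T)$. The innermost integral in \eqref{Q} is then positive at $(\xi_0,\eta_0)$ and continuous nearby. After multiplying $\varphi$ and $\psi$ by nonnegative bump functions concentrated at $\xi_0$ and $\eta_0$, we get $Q(\varphi,\psi)\neq0$.

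The Hilbert space obtained from $(\mathscr I,Q)$ thus carries a nonzero unitary representation. Its $K$-finite vectors form a quotient of those of $\mathscr I$. Being unitary and of finite length, this quotient is semisimple, and so it is the Langlands quotient. Its $K$-finite diagonal coefficients are therefore of the form $Q(g\varphi,\varphi)$.
\end{proof}

\section{The integral over a closed subgroup}
In this section $G=G_1\times\cdots\times G_l$, where $G_i=Spin(n_i+1,1)$ and $n_i\geq1$, and $K$ is the product of the maximal compact subgroups. An irreducible unitary representation $\pi$ of $G$ is an outer tensor product of irreducible unitary representations $\pi_i$. We put
\[
|g|:=\sum_i|g_i|,\qquad\ell_\pi(g):=\sum_i\Delta(\pi_i)|g_i|.
\]

\begin{prop}\label{all}
For every smooth vector $v$ and every $\varepsilon>0$,
\[
e^{-2\varepsilon|g|}\la\pi(g)v,v\ra\prec e^{-\ell_\pi(g)-\varepsilon|g|}.
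\]
\end{prop}

\begin{proof}
By Proposition \ref{poisson} and Lemma \ref{closure}(1),(2), it suffices to prove that
\[
\la\pi(g)v,v\ra\prec e^{-\ell_\pi(g)+\varepsilon|g|}.
\]
The right hand side satisfies the hypothesis of Lemma \ref{closure}(3), with $\beta(g)=e^{\ell_\pi(g)+\varepsilon|g|}$. By \eqref{cw}, it is therefore enough to treat one nonzero $K$-finite vector. Choosing a pure tensor, we reduce to the case $l=1$. Put $\Delta=\Delta(\pi)$. We consider the three cases of Proposition \ref{dual}.

If $\Delta<n/2$, we apply Corollary \ref{nontempered} and Lemma \ref{riesz}.

If $\Delta=n/2$, then $\pi$ embeds in the representation $U$ induced from a unitary character of $AN$. This is a multiplier representation on $L^2(K)$, and $v$ is a bounded function on $K$. Hence $\la|U|(g)|v|,|v|\ra$ is at most a constant times Harish-Chandra's function $\Xi(g)$, which is $O((1+|g|)e^{-n|g|/2})$.

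If $\Delta>n/2$, let $U$ be the left regular representation, and put $s(x):=\la v,\pi(x)v\ra$. By the Schur orthogonality relations, $\la U(g)s,s\ra$ is a positive multiple of $\la\pi(g)v,v\ra$. Choose $b$ with $\max(n/2,\Delta-\varepsilon)<b<\Delta$. Then
\[
\la U(g)|s|,|s|\ra\leq C\int_X[x,o]^{-b}[x,go]^{-b}\,dx.
\]
We describe $x$ by its distance $y$ from a geodesic through $o$ and $go$, and by the position $z$ of its foot on that geodesic. The integral becomes a constant times
\[
\int_0^\infty(\cosh y)^{1-2b}(\sinh y)^{n-1}\,dy\int_{\R}\big(\cosh z\,\cosh(z-|g|)\big)^{-b}\,dz.
\]
The first factor is finite since $2b>n$, and the second is $O((1+|g|)e^{-b|g|})$.
\end{proof}

\begin{thm}\label{main}
Let $\pi$ be an irreducible unitary representation of $G$, and let $H$ be a closed unimodular subgroup.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{growth}
\int_He^{-\ell_\pi(h)-\varepsilon|h|}\,dh<\infty\quad\mbox{for every }\varepsilon>0.
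\end{equation}
Let $v$ be a smooth vector whose diagonal coefficient is integrable over $H$. Then, for every unitary representation $\rho$ of $H$ and every vector $u$ in its space,
\[
\int_H\la\pi(h)v,v\ra\la\rho(h)u,u\ra\,dh\geq0.
\]
\item Suppose that all $K$-finite coefficients of $\pi$ are integrable over $H$. Then \eqref{growth} holds, and the form \eqref{form} is positive semidefinite.
\end{enumerate}
\end{thm}

\begin{proof}
Under the assumption \eqref{growth}, Propositions \ref{fubini} and \ref{all} give
\begin{equation}\label{abel}
\int_He^{-2\varepsilon|h|}\la\pi(h)v,v\ra\la\rho(h)u,u\ra\,dh\geq0
\end{equation}
for every smooth $v$ and every $\varepsilon>0$, with absolute convergence. If the coefficient of $v$ is integrable, we may let $\varepsilon\to0$. This proves (1).

For (2), apply Lemma \ref{lower} to each $\pi_i$ and multiply the inequalities. The integrand in \eqref{growth} is then bounded by a finite sum of absolute values of $K$-finite coefficients of $\pi$, so it is integrable. Now use (1) with $\rho$ trivial.
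\end{proof}

The condition \eqref{growth} cannot be omitted from (1). For the diagonal subgroup of $Spin(n+1,1)^l$ it reads $\sum_i\Delta(\pi_i)\geq n$, and below this bound Marolf and Yu (\cite{marolf-yu}) found individual vectors whose integrals converge absolutely and are negative.

\section{Kleinian manifolds}
Let now $G=SO_0(n+1,1)$, the identity component of the conformal group of $S$. Let $\mathcal E$ be a homogeneous complex vector bundle of finite rank over $S$, and let $\mathcal E'$ be its antidual tensored with the density bundle. Consider a nonzero $G$-equivariant differential operator $D$ from $\mathcal E$ to $\mathcal E'$ for which the form
\[
q(\varphi,\psi):=\int_S\la D\varphi,\psi\ra
\]
is positive semidefinite. The Hilbert space defined by $q$ carries a unitary representation $\pi_D$. The $K$-finite sections of $\mathcal E$ form a module of finite length, so $\pi_D$ is a finite sum of irreducible representations $\pi_j$. We put $\Delta(D):=\min_j\Delta(\pi_j)$.

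Let $\Gamma\subset G$ be a discrete subgroup which acts freely and properly on an open set $\Omega\subset S$. Then $D$ descends to the Kleinian manifold $\Gamma\backslash\Omega$. We do not assume that this manifold is compact, or that $\Gamma$ is finitely generated. The critical exponent of $\Gamma$ is
\[
\delta(\Gamma):=\inf\Big\{b>0\ \Big|\ \sum_{\gamma\in\Gamma}e^{-b|\gamma|}<\infty\Big\}.
\]

\begin{thm}\label{kleinian}
If $\delta(\Gamma)\leq\Delta(D)$, then $\int_{\Gamma\backslash\Omega}\la Df,f\ra\geq0$ for every smooth compactly supported section $f$ over $\Gamma\backslash\Omega$.
\end{thm}

\begin{proof}
Using a partition of unity, we write the lift of $f$ to $\Omega$ as $\sum_\gamma\gamma\varphi$, where $\varphi$ is smooth with compact support in $\Omega$. Unfolding gives
\[
\int_{\Gamma\backslash\Omega}\la Df,f\ra=\sum_{\gamma\in\Gamma}q(\gamma\varphi,\varphi).
\]
This sum is finite, because $D$ is local and the action is proper. The section $\varphi$ defines a smooth vector of $\pi_D$, and each $\pi_j$ satisfies \eqref{growth} with $H=\Gamma$. Adding the inequalities \eqref{abel} for the components of $\varphi$, we get
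\[
\sum_{\gamma\in\Gamma}e^{-2\varepsilon|\gamma|}q(\gamma\varphi,\varphi)\geq0.
\]
Now let $\varepsilon\to0$.
\end{proof}

We apply this to the conformal powers $P_{2k}$ of the Laplacian constructed by Graham, Jenne, Mason and Sparling (\cite{gjms}).

\begin{cor}\label{gjmscor}
The operator $P_{2k}$ is nonnegative on $\Gamma\backslash\Omega$ if $2k<n$ and $\delta(\Gamma)\leq n/2-k$, and also if $2k=n$ and $\delta(\Gamma)\leq1$. In particular, the Paneitz operator $P_4$ is nonnegative on every closed locally conformally flat four-manifold of positive scalar curvature.
\end{cor}

\begin{proof}
On $S$, the operator $P_{2k}$ maps functions on $\mathcal C$ of degree $k-n/2$ equivariantly to functions of degree $-k-n/2$. On the spherical harmonics of degree $i$ it acts by $\prod_{j=-k}^{k-1}(i+n/2+j)$ (cf. \cite{branson}).

If $2k<n$, these numbers are positive. Then $P_{2k}$ identifies the $K$-finite vectors of $\pi_D$ with those of $\mathscr I$ for $p=0$ and $\Delta=n/2-k$. Being unitary, this module equals its Langlands quotient. Hence $\Delta(P_{2k})=n/2-k$.

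If $2k=n$, the operator is nonnegative, acts on functions of degree zero, and annihilates the constants. The map $a_r^{-1}$ sends a point at angle $\theta$ from its repelling fixed point to a point within $4e^{-r}/\theta$ of its attracting fixed point. So for smooth $\varphi$, the function $a_r\varphi$ differs from a constant by $O(e^{-r}/\theta)$. Since $n\geq2$, the function $1/\theta$ is integrable on $S$, and therefore
\[
q(a_r\varphi,\psi)=\int_S(a_r\varphi)\,\overline{P_n\psi}=O(e^{-r}).
\]
By Lemma \ref{lower}, $\Delta(P_n)\geq1$.

For the last statement we may pass to a finite cover and assume that the manifold is connected and oriented. By Schoen and Yau (\cite{sy}; see also \cite{nayatani}), it is then conformal to some $\Gamma\backslash\Omega$ with $\delta(\Gamma)\leq n/2-1=1$.
\end{proof}

For $k=1$ and $n\geq3$, the bound $n/2-1$ is the known sharp threshold on closed Kleinian manifolds (\cite{nayatani}). The criteria of Gursky (\cite{gursky}) and of Gursky and Viaclovsky (\cite{gv}) for the nonnegativity of the Paneitz operator do not need conformal flatness, but they require a lower bound on the total $Q$-curvature. No such bound appears in Corollary \ref{gjmscor}.

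\section{Generic representations of $GL(d,\C)$}
Let $G=GL(d,\C)$ and $K=U(d)$, and let $\pi$ be an irreducible generic unitary representation. By the classification of the unitary dual (\cite{vogan}),
\[
\pi\cong\operatorname{Ind}_P^G(\chi\otimes\tau).
\]
Here $P$ is a standard parabolic subgroup with Levi factor
\[
L=GL(2,\C)^l\times GL(1,\C)^{d-2l},
\]
$\chi$ is a unitary character of $L$, and $\tau$ is an outer tensor product of $l$ spherical complementary series $J(1,1-\Delta_i)$, $0<\Delta_i<1$, of the group $PGL(2,\C)\cong SO_0(3,1)$.

Let $v$ be a unit vector of $\tau$ fixed by $K_L:=K\cap L$, and let $\Phi$ be its diagonal coefficient. By \eqref{inv} and \eqref{Q}, $\Phi$ is a positive multiple of the product of the functions $\Phi_{\Delta_i}$. We regard it as a function on $P$. Writing $g^{-1}k=k'b$ with $k'\in K$ and $b\in P$, and letting $\delta_P$ be the modular character, we put
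\[
\Phi_\pi(g):=\int_K\delta_P(b)^{-1/2}\Phi(b^{-1})\,dk.
\]
This is the spherical function of $\operatorname{Ind}_P^G\tau$. It equals Harish-Chandra's function $\Xi$ when $\pi$ is tempered.

\begin{thm}\label{gl}
Let $H$ be a closed unimodular subgroup of $GL(d,\C)$ over which $\Phi_\pi$ is integrable. For every smooth vector $w$ of $\pi$, every unitary representation $\rho$ of $H$, and every vector $u$ in its space, the integral
\[
\int_H\la\pi(h)w,w\ra\la\rho(h)u,u\ra\,dh
\]
converges absolutely and is nonnegative.
\end{thm}

\begin{proof}
By Proposition \ref{fubini}, it suffices to show that $\la\pi(g)w,w\ra\prec\Phi_\pi(g)$. By induction in stages, $\Phi_\pi$ is an elementary spherical function with real parameter. Harish-Chandra's integral formula and the symmetry $\Phi_\pi(g^{-1})=\Phi_\pi(g)$ show that it satisfies the hypothesis of Lemma \ref{closure}(3), with $\beta(g)$ a power of $\|g\|+\|g^{-1}\|$. By \eqref{cw}, we need only treat one nonzero $K$-finite vector.

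A unitary character is a multiplier representation on a single point. So Corollary \ref{nontempered} and Lemma \ref{closure} give $\chi\Phi\prec\Phi$ on $L$; note that the actions used in Section 4 factor through $SO_0(3,1)$. Let $U_j$ and $s_j$ be the corresponding data. Replacing $s_j$ by $\int_{K_L}\chi(k)^{-1}U_j(k)s_j\,dk$ changes neither the limit nor the bound. We may thus assume that $K_L$ acts on $s_j$ by $\chi$.

Choose a nonzero $K$-finite function $\alpha$ on $K$ with $\alpha(kk_1)=\chi(k_1)^{-1}\alpha(k)$ for $k_1\in K_L$. Then $w(k):=\alpha(k)v$ is a nonzero $K$-finite vector of $\pi$, and $w_j(k):=\alpha(k)s_j$ is a vector of $\tilde U_j:=\operatorname{Ind}_P^GU_j$.

Each $\tilde U_j$ is a multiplier representation. Indeed, let $Z_j$ and $c_j$ be the space and the multiplier of $U_j$. Choose a Borel section $y\mapsto k_y\in K$ over $G/P$, and write $gk_y=k_{gy}b(g,y)$ with $b(g,y)\in P$. Then $G$ acts on $G/P\times Z_j$ by $g(y,z)=(gy,b(g,y)z)$, and $\tilde U_j$ is given by the multiplier
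\[
\delta_P(b(g,y))^{-1/2}\,c_j(b(g,y),z).
\]
In particular, $|\tilde U_j|=\operatorname{Ind}_P^G|U_j|$. With $g^{-1}k=k'b$ as above, we have
\[
\la\tilde U_j(g)w_j,w_j\ra=\int_K\alpha(k')\overline{\alpha(k)}\,\delta_P(b)^{-1/2}\la U_j(b^{-1})s_j,s_j\ra\,dk.
\]
By dominated convergence this tends to $\la\pi(g)w,w\ra$. The same formula with $|\alpha|$, $|U_j|$ and $|s_j|$ gives
\[
\la|\tilde U_j|(g)|w_j|,|w_j|\ra\leq C\|\alpha\|_\infty^2\,\Phi_\pi(g),
\]
which completes the proof.
\end{proof}

\end{document}
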